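\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\def\df#1{{\em #1\/}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\Z{\mathcal{Z}}
\def\Cc{\mathcal{C}^\circ}
\def\Hw{\H^{\rm w}}
\def\NN{\mathbb{N}}
\def\SS{\mathbb{S}}
\def\eg{\widehat{g}}
\def\egp{\widehat{g}^{+}}
\def\ng{\widetilde{g}}
\def\Forb{\mathrm{Forb}}
\def\In{\mathsf{In}}
\def\Out{\mathsf{Out}}
\def\Step{\mathsf{Step}}
\def\Fill{\mathsf{Fill}}

\begin{document}
\title{Hoppers and Common Obstructions for Two Nonorientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graphs whose Euler genus drops by at least two under every edge deletion and every edge contraction are studied. Such graphs, called hoppers, are shown to exist for every sufficiently large Euler genus and not to exist for Euler genus at most four. In particular, for every large $k$, some 3-connected graph is an excluded minor for the nonorientable surfaces of genus $k$ and $k+1$ simultaneously. This answers a question of Archdeacon, Richter, and \v{S}ir\'a\v{n}. As a consequence, all four classes of hoppers in the theory of Mohar and \v{S}koda are nonempty. For edge deletion alone, an example on 14 vertices is given.
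\end{abstract}

\section{Introduction}

The minor-minimal graphs that do not embed in a surface $\SS$ are its \df{obstructions}. They form a set $\Forb(\SS)$ which is finite by a theorem of Robertson and Seymour~\cite{RS}, but which has been determined only for the sphere and the projective plane~\cite{Arch81,GHW}. We write $\SS_k$ and $\NN_k$ for the orientable and the nonorientable surface of genus $k$.

Mohar and \v{S}koda~\cite{MS,MS24} found the 668 obstructions of connectivity 2 for the Klein bottle. Their work rests on a general theorem that describes the parts of a 2-sum which is critical for the Euler genus (Theorem~\ref{th-MS} below). Besides critical graphs and cascades, this description involves \df{hoppers}, which come in four varieties. In the basic one, every deletion or contraction of an edge lowers the Euler genus by at least two. Mohar and \v{S}koda excluded hoppers in the range needed for the Klein bottle. They expected them to appear for large genus, but had no example of any variety.

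As they explain, this is tied to a question raised by Archdeacon, Richter, and \v{S}ir\'a\v{n} in the 1980s, which is the first problem in Archdeacon's list~\cite{Arch95}: can one graph be an obstruction for two nonorientable surfaces? An obstruction for $\NN_k$ always embeds in $\NN_{k+2}$, so the surfaces would have to be $\NN_k$ and $\NN_{k+1}$, and three are impossible. We know of no earlier answer. For instance, the recent bound of Houdaigoui and Kawarabayashi~\cite{HK} on the order of an obstruction for Euler genus $k$ allows for its Euler genus to be either $k+1$ or $k+2$.

In this paper we show that the answer is yes for all but finitely many $k$. For every sufficiently large $k$, the set $\Forb(\NN_k)\cap\Forb(\NN_{k+1})$ contains a 3-connected graph, and its girth can be required to exceed any fixed number (Theorem~\ref{th-main}). In Sect.~\ref{sc-hoppers} we deduce that all four varieties of hoppers exist in every large genus. We also show that both exceptional cases of Theorem~\ref{th-MS} that involve hoppers occur in critical graphs of connectivity 2.

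Small genus is treated in Sect.~\ref{sc-small}. We prove that the answer is no for $k\le2$. In fact, every obstruction for the Klein bottle or the torus, of any connectivity, embeds in $\NN_3$. This is false for subgraph-minimal graphs: the bipartite complement of the Heawood graph has Euler genus 4 and becomes toroidal when any edge is deleted. No computer is used in our proofs. We do not obtain an explicit threshold in Theorem~\ref{th-main}, and finitely many values $k\ge3$ remain undecided.

The construction occupies Sect.~\ref{sc-good}--\ref{sc-main}. We build a graph $G$ of girth $\ell$, without cycles of length $\ell+1$ or $\ell+2$, such that every $G-e$ has an embedding with all faces of length $\ell$. Euler's formula then shows that one crosscap cannot accommodate $e$. The missing edge is moved through the graph by local exchanges of faces, modelled on the trades of design theory. The main difficulty is that the edges used in these exchanges need exchanges of their own. We close this process up into a finite graph by means of Agol's theorem~\cite{Agol}. The other borrowed tools are the disk counts of small cancellation theory~\cite{LS}, the use of finite covers to obtain locally planar maps (see~\cite{NS}), and a variant of Kotzig's transformation of Euler tours~\cite{Kotzig}.

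\section{Preliminaries}

We refer to~\cite{MT} for embeddings and use the notation of~\cite{MS}. The Euler genus of $G$ is $\eg(G)$ and its nonorientable genus is $\ng(G)$. A \df{minor-operation} $\mu$ deletes or contracts one edge. The class $\E_k$ consists of the graphs $G$ with $\eg(G)>k$ and $\eg(\mu G)\le k$ for every $\mu$. The class $\Forb^*(\SS)$ consists of the subgraph-minimal graphs not embeddable in $\SS$ that have minimum degree at least 3.

The following standard facts are used freely. The Euler genus is additive over blocks~\cite{SB}. An embedding of a connected graph in a surface of minimum Euler genus is cellular. A graph with $\eg(G)<k$ embeds in $\NN_k$. An edge can be added to any embedding at the cost of one twisted handle.

\begin{observation}\label{obs-flip}
Let $uv$ be an edge of a 2-connected graph $G$. Each of the following conditions implies that $\eg(G)\le g+1$.
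\begin{enumerate}[label=\rm(\alph*)]
\item In a cellular embedding of $G-uv$ of Euler genus $g$, some vertex lies both on a face at $u$ and on a face at $v$.
\item The edge $uv$ is in no triangle, and in a cellular embedding of $G/uv$ of Euler genus $g$ the edges coming from $u$ form at most two intervals of the rotation at the new vertex.
\end{enumerate}
\end{observation}

\begin{proof}
Choose two angles at a vertex, reverse the interval of the rotation between them, and change the signs of its edges. Only the faces containing these angles change, and they merge if they are distinct. So the Euler genus grows by at most 1. One such step makes $u$ and $v$ cofacial in (a), and makes the edges coming from $u$ consecutive in (b).
\end{proof}

Suppose that $G$ has two nonadjacent \df{terminals} $x$ and $y$. Put $\egp(G)=\eg(G+xy)$ and $\theta(G)=\egp(G)-\eg(G)$. Let $\P$ be one of the parameters $\eg,\egp$, and let $\P'$ be the other. For graphs with at least one edge, we define three classes.
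\begin{itemize}
\item $G\in\Cc(\P)$ if every minor-operation decreases $\P$.
\item $G$ is a \df{$\P$-hopper}, $G\in\H(\P)$, if every minor-operation decreases $\P$ by at least 2.
\item $G$ is a \df{weak $\P$-hopper}, $G\in\Hw(\P)$, if $G\notin\Cc(\P')$ and every minor-operation decreases $\P'$ or decreases $\P$ by at least 2.
\end{itemize}
A subscript $k$ selects the graphs with $\P(G)=k+1$. The terminals play no role in $\H(\eg)$. A \df{cascade} is a graph outside $\Cc(\eg)\cup\Cc(\egp)$ in which every minor-operation decreases $\eg$ or $\egp$.

The \df{$xy$-sum} of $G_1$ and $G_2$ is obtained by identifying their terminals. The part $G_1$ is \df{tight} if every minor-operation on an edge of $G_1$ decreases the Euler genus of the sum.

\begin{theorem}[Richter~\cite{Richter}]\label{th-richter}
The $xy$-sum of connected graphs $G_1$ and $G_2$ has Euler genus
$\min\{\eg(G_1)+\eg(G_2)+2,\ \egp(G_1)+\egp(G_2)\}$.
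\end{theorem}

\begin{theorem}[Mohar and \v{S}koda~\cite{MS}]\label{th-MS}
In the $xy$-sum of connected graphs $G_1$ and $G_2$, the part $G_1$ is tight if and only if it belongs to the class given in Table~\ref{tb-parts}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
$\theta(G_1)+\theta(G_2)$ & $G_1$\\
\hline
0 & $\Cc(\egp)$\\
1 & $\Cc(\egp)\cup\Hw(\eg)$\\
2 & $\Cc(\egp)\cup\Cc(\eg)\cup\{\text{cascades}\}$\\
3 & $\Cc(\eg)\cup\Hw(\egp)$\\
4 & $\Cc(\eg)$\\
\hline
\end{tabular}
\caption{Tight parts according to Mohar and \v{S}koda.}
\label{tb-parts}
\end{table}

\section{Small genus}\label{sc-small}

The lists of obstructions for the sphere and the projective plane show that no $\eg$-hopper has Euler genus at most 3 (see~\cite{MS}). The next case can be settled without a list.

\begin{theorem}\label{th-small}
No $\eg$-hopper has Euler genus at most $4$. Consequently, every obstruction for the Klein bottle or the torus embeds in $\NN_3$.
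\end{theorem}

\begin{proof}
Let $G$ be a hopper with $\eg(G)\le4$. Its blocks are hoppers, so we may assume that it is 2-connected. Let it have $n$ vertices and $m$ edges. By Observation~\ref{obs-flip}(a), $G$ has no triangles, and by (b) it has minimum degree at least 4. Euler's formula for $G-e$ gives $2n-1\le m-1\le 2(n+\eg(G)-4)$. Hence $\eg(G)=4$.

Let $uabv$ be a 4-cycle in which $a$ has degree 4, and consider a minimum genus embedding of $G-uv$. Since $b$ lies on a face at $v$, it lies on no face at $u$. Thus $b$ is opposite to $u$ in the rotation at $a$, and the two remaining neighbors of $a$ lie on faces at $u$. In particular, $b$ is determined by $v,u,a$. So a path $vua$ with $\deg(a)=4$ is in at most one 4-cycle. Equivalently, a vertex of degree 4 has at most two common neighbors with any other vertex. It follows that an edge with an end of degree 4 is in at most three 4-cycles.

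A minimum genus embedding of $G/e$ has at least $m-n$ faces. Therefore
\begin{equation}\label{eq-excess}
\sum_{\Phi}(|\Phi|-4)\le 4n-2m-2,
\end{equation}
where the sum is over its faces. Triangular faces come from distinct 4-cycles through $e$. If $m=2n+1$, every edge is thus in at least four 4-cycles, although $G$ has a vertex of degree 4. Hence $G$ is 4-regular and every edge is in two or three 4-cycles.

Suppose that $e=uv$ is in three 4-cycles. They contain all neighbors of $u$ and $v$. If $uacbv$ were a 5-cycle, then $c$ would be adjacent to neither $u$ nor $v$. By the second paragraph it would lie both on a face at $u$ and on a face at $v$ in $G-e$, which is impossible. Now consider $G/e$. By Observation~\ref{obs-flip}(b), the edges from $u$ and from $v$ alternate around the new vertex. As $e$ is in no 5-cycle, none of these six angles is in a face of length 4. But there are at most three triangles, so by~(\ref{eq-excess}) there is at most one face of length 5 and no longer face. This accounts for at most four angles, a contradiction.

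Thus every edge is in exactly two 4-cycles, and every path of length 2 is in at most one. The 4-cycles are then the faces of an embedding of $G$ of Euler characteristic $n-2n+n=0$. This contradicts $\eg(G)=4$.
\end{proof}

Contractions are essential in Theorem~\ref{th-small}. Let $K$ be the graph on the points and lines of the Fano plane in which a point is adjacent to the lines that do \emph{not} contain it. It is 4-regular, bipartite, and edge-transitive, with 14 vertices and 28 edges.

\begin{theorem}\label{th-fano}
The graph $K$ has Euler genus $4$, and $K-e$ embeds in the torus for every edge $e$.
\end{theorem}

\begin{proof}
Let $e=uv$, where $u$ is a point and $v=\{c_1,c_2,c_3\}$ is a line. The other lines can be written as $d_i=\{u,b_i,c_i\}$ and $a_i=\{c_i,b_{i+1},b_{i+2}\}$, with indices modulo 3. The twelve 4-cycles
\[
u\,a_i\,c_{i+2}\,a_{i+1},\qquad a_i\,b_i\,d_{i+1}\,c_{i+2},\qquad
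a_i\,c_{i+1}\,d_{i+2}\,b_i,\qquad v\,b_{i+2}\,d_{i+1}\,b_i
\]
and the hexagon $c_3d_2c_1d_3c_2d_1$ traverse every edge of $K-e$ once in each direction and form a single rotation at every vertex. Since $14-27+13=0$, they embed $K-e$ in the torus.

Suppose that $\eg(K)\le3$. Then $K$ has an embedding with at least 13 faces of total length 56, so at least 11 faces are 4-cycles. The 4-cycles of $K$ correspond to the 21 pairs $(z,\Lambda)$ in which $z$ is a point of the line $\Lambda$. The cycle consists of the other two points of $\Lambda$ and the other two lines through $z$. Let $U$ be the set of pairs whose cycle is not facial. Then $|U|\le10$.

For a line $\Lambda$ through a point $p$, the two cycles $(z,\Lambda)$ with $z\ne p$ use complementary pairs of edges at $p$. The three lines through $p$ give the three ways of splitting these edges into pairs. One splitting consists of the pairs that are opposite in the rotation at $p$. Hence there is a line $\Lambda_p\ni p$ with $(z,\Lambda_p)\in U$ for both $z\in\Lambda_p\setminus\{p\}$.

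Call a line \df{full} if all three of its pairs are in $U$. A line that serves as $\Lambda_p$ for two points is full. If there are $j$ full lines and they cover $c$ points, then $10\ge|U|\ge 3j+2(7-c)$. This leaves $(j,c)=(2,5)$ and $(j,c)=(3,7)$. In both cases at least five points and at most four lines occur in $U$. By duality, at most four points occur in $U$, a contradiction.
\end{proof}

Since $K$ embeds in $\NN_4$, additivity gives explicit examples for the subgraph version of the question.

\begin{corollary}
For $t\ge2$, every connected graph with $t$ blocks, all isomorphic to $K$, belongs to $\Forb^*(\NN_{4t-2})\cap\Forb^*(\NN_{4t-1})$.
\end{corollary}

\section{Good graphs}\label{sc-good}

For the rest of the paper, fix an odd integer $q\ge51$ and put $r=2q$ and $\ell=4q$.

A \df{chorded graph} is a multigraph with a distinguished matching, whose edges are called \df{chords}. The other edges are \df{plain}. A chord has length $r$ and a plain edge has length 1; the length of a path or cycle $Q$ is denoted by $|Q|$. A chorded graph is \df{good} if every cycle has length $\ell$ or at least $\ell+3$. Chords are an auxiliary device and will be discarded at the end.

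\begin{lemma}\label{lm-count}
Let $G$ be a connected good graph without chords, of minimum degree at least 2, with $n$ vertices and $m=rF+1$ edges, where $F$ is an integer. Then $\eg(G)\ge 3-n+m-F$.
\end{lemma}

\begin{proof}
A facial walk does not backtrack, so it is a cycle or has length at least $2\ell$. The face lengths sum to $\ell F+2$, and each is $\ell$ or at least $\ell+3$. Hence there are at most $F-1$ faces.
\end{proof}

For a subgraph $Y$, a \df{$Y$-path} is a path with distinct ends in $Y$ and with no edge or inner vertex in $Y$. We say that $Y$ is \df{$\lambda$-convex} if the ends of every $Y$-path of length at most $\lambda$ are adjacent in $Y$. A single edge is $\lambda$-convex for all $\lambda$.

Suppose that a path $Q$ in a good graph has the same ends as an edge $y\notin E(Q)$. Then $Q$ has at least two edges, and $|Q|-|y|$ is 0 or at least 3. If $|Q|\le r+1$, then $y$ is a chord.

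\begin{lemma}\label{lm-glue}
Let $G=G_1\cup G_2$ be a chorded graph, where $G_1$ and $G_2$ are good, and let $Y=G_1\cap G_2$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $Y$ is $\lambda$-convex in $G_2$, then every $\lambda$-convex subgraph of $G_1$ is $\lambda$-convex in $G$.
\item If $Y$ is $(\ell+2)$-convex in $G_2$, or $(r+1)$-convex in both $G_1$ and $G_2$, then $G$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path of length at most $\lambda$ with ends in $G_1$, and replace each of its $Y$-paths in $G_2$ by an edge of $Y$. The result is a path in $G_1$ with the same ends, no new vertices, and no greater length. This gives (a).

For (b), let $C$ be a cycle of forbidden length with the fewest edges. It lies in neither $G_i$, so it contains a $Y$-path in each of them. The shorter of these has length at most $r+1$. Under either hypothesis, $C$ contains a $Y$-path $Q$ whose ends are joined by an edge $y$ of $Y$. The rest of $C$ is not $y$, so replacing $Q$ by $y$ gives a cycle with fewer edges. Its length is $|C|$ or at most $|C|-3<\ell$, a contradiction.
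\end{proof}

A \df{double cover} of a graph is a family $\F$ of cycles that covers every edge exactly twice. The \df{corner} of a cycle at a vertex $z$ is its pair of edges at $z$. The \df{link} of $z$ is the 2-regular multigraph whose vertices are the edges at $z$ and whose edges are the corners at $z$. A \df{bundle} is a subfamily of $\F$ together with two distinct vertices, its \df{poles}, which lie on all of its cycles.

\begin{lemma}\label{lm-switch}
Let $\F$ be a double cover of a connected graph $H$, with pairwise disjoint bundles. Suppose that the link of each vertex $z$ becomes connected when, for every bundle with pole $z$, the corners of that bundle at $z$ are joined to one another. Then $H$ has a cellular embedding with $|\F|$ faces. Its faces arise from $\F$ by cutting the cycles of each bundle at the poles and pairing the resulting paths anew within the bundle.
\end{lemma}

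\begin{proof}
Changing the pairing in a bundle affects only the links of its poles and preserves the hypothesis. Choose the pairings so that the total number of components of all links is minimum. Suppose that the link of $z$ is disconnected. Then two closed walks $P_1\cup P_2$ and $P_3\cup P_4$ of one bundle with pole $z$ have their corners at this pole in different components. Both of the other pairings of $P_1,\dots,P_4$ merge these components. At the other pole, at least one of the two does not increase the number of components, a contradiction. So all links are connected, and pasting a disk on each walk gives a surface.
\end{proof}

\section{Maps and trades}

A \df{map} is a multigraph of minimum degree at least 2 that is cellularly embedded in a closed surface. A \df{branch} is a maximal path whose inner vertices have degree 2. A map is \df{wide} if all faces have length $\ell$, all branches have length at most 6, and all closed walks of length at most $10\ell$ are contractible.

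The fundamental group of a closed surface of Euler characteristic at most $-2$ is residually free~\cite{BB,GB}, and hence residually a finite 3-group. Consequently, a map on such a surface has a cover of odd degree in which all closed walks up to any prescribed length are contractible.

Suppose that a cycle of a map bounds a disk with $t$ faces, $i$ interior branches, and $a$ interior vertices of degree at least 3. Euler's formula gives $i=a+t-1$, and $2i\ge3a$. Therefore
\begin{equation}\label{eq-disk}
i\le 3(t-1).
\end{equation}

\begin{lemma}\label{lm-wide}
Let $S$ be a wide map.
\begin{enumerate}[label=\rm(\alph*)]
\item The graph $S$ is good and its faces are bounded by cycles. Two distinct faces meet in a vertex, in a branch, or not at all.
\item Let $\Z$ be a set of at most four faces. If a cycle bounds a disk containing $t$ faces outside $\Z$, then at least $t(\ell-60)$ of its edges lie on no face of $\Z$.
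\item Let $Z$ be a face or the union of two faces with a common edge. Every $Z$-path has length at least $\ell-60$, and one of length at most $\ell+2$ lies on a single face.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{eq-disk}), a disk with $t$ faces has boundary length at least $t\ell-36(t-1)$. So every cycle of length at most $\ell+2$ bounds a face. Thus $S$ is good and facial walks are cycles. If two faces $\Phi,\Phi'$ had a disconnected intersection, then $\Phi'$ would contain two $\Phi$-paths. By the girth, both would have length $r$ and antipodal ends on $\Phi$. An edge of $\Phi$ would then lie on three cycles of length $\ell$, hence on three faces. So a nonempty intersection is a path, and its inner vertices have degree 2. This proves (a).

In (b), planarity shows that at most $3t$ pairs of the $t$ faces share a branch. Each of these faces shares at most 24 edges with $\Z$. Their remaining edges, at least $t\ell-36t-24t$ in number, are on the cycle. For (c), close the path by a path in $Z$ and apply (b), noting that every edge of the resulting cycle lies on a face inside its disk.
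\end{proof}

A \df{trade} is a wide map whose faces are divided into \df{old} and \df{new} ones. An edge is \df{positive} if both its faces are new, and \df{negative} if both are old. A trade has three kinds of \df{sites}: the positive edges, the union of the two faces at a negative edge, and the remaining old faces. Sites of the last kind are \df{helpers}. A \df{contact vertex} is a vertex that lies in more than one site.

\begin{lemma}\label{lm-trades}
There are trades $S_1$ and $S_2$ and an odd integer $\nu\ge3$ with the following properties.
\begin{enumerate}[label=\rm(T\arabic*)]
\item $S_1$ has one positive edge, one negative edge, and equally many old and new faces. $S_2$ has $h=\nu r$ positive edges, no negative edge, and $\nu$ more new faces than old faces.
\item The sites partition the edges. A contact vertex lies in exactly two sites, at least one of which is a helper. Each corner of a new face at it has one edge in each of the two sites.
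\item The ends of positive edges are contact vertices of degree 3, and all other contact vertices have degree 4. No two contact vertices are antipodal on a face containing a negative edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$-gons indexed by $\{0,1\}^q$, and glue the $j$th sides of any two whose indices differ only in coordinate $j$. All vertices have degree 4. Call a face old or new according to the parity of its index, and subdivide every edge into four. Pass to a finite cover in which closed walks of length at most $30\ell$ are contractible.

Choose an old face $\Phi$ and a new face $\Psi$ with a common branch $P$. Let $v\in V(\Psi)\setminus V(P)$ have degree 4, and let $\Phi_1,\Phi_2$ be the old faces at $v$. By Lemma~\ref{lm-wide}(a), they differ from $\Phi$, and $\Phi$ has a vertex $v'$ of degree 4 outside $P\cup\Phi_1\cup\Phi_2$. Lengthen $P$ to six edges. Close the angle of $\Psi$ at $v$ by identifying its two edges, and do the same with the angle of $\Phi$ at $v'$. All faces again have length $\ell$. The first identification creates a negative edge and the second a positive edge, each with ends of degree 3. A closed walk of length at most $10\ell$ is homotopic to one of length at most $30\ell$ in the original map, so the result $S_1$ is wide. Distances along $\Phi_i$ between contact vertices are multiples of 4, whereas $r\equiv2\pmod4$. The other properties are immediate.

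For $S_2$, take $r$-gons $p_1\cdots p_r$ and $p_1'\cdots p_r'$. Glue $p_jp_{j+1}$ to $p'_{j+1}p'_j$ for $j<r$, and $p_rp_1$ to $p'_rp'_1$. This map has one vertex, of degree $\ell$, and Euler characteristic $3-r$. Truncate the vertex, call the resulting $\ell$-gon old, and call the two other faces new. We obtain a cubic map with faces of length $\ell$ and with $r$ positive edges. Let $S_2$ be a wide cover of it of odd degree $\nu$. Since the base is not wide, $\nu\ge3$.
\end{proof}

The \df{contact graph} of a trade has the sites as vertices and one edge for each contact vertex.

\begin{lemma}\label{lm-contact}
Let $S\in\{S_1,S_2\}$.
\begin{enumerate}[label=\rm(\alph*)]
\item A cycle with fewer than $\ell-60$ edges outside the old faces of three given sites lies in one site.
\item The contact graph is simple, triangle-free, and 2-edge-connected. For $S_1$, it remains 2-edge-connected when the positive site is deleted.
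\end{enumerate}
\end{lemma}

\begin{proof}
The cycle in (a) has length less than $5\ell$. By Lemma~\ref{lm-wide}(b), its disk consists of faces of the given sites. These faces are in one site, since distinct sites share no edge.

A cycle of length 2 or 3 in the contact graph gives a closed trail made of one path in each of its sites. This trail contains a cycle contradicting (a). The contact graph is connected because $S$ is. By (T2), each new face traces a closed trail in it, so it has no cutedge. Finally, the positive site of $S_1$ has degree 2, so its deletion leaves a connected graph. Every contact vertex of degree 4 is on a new face avoiding that site, so there is still no cutedge.
\end{proof}

\section{Bricks and templates}

Our graphs are assembled from copies of one chorded graph $M$. In the next lemma, the \df{crown} of a face is the union of the face and all chords incident with it. A face is \df{clean} if no chord has both ends on it and its crown is $(\ell+2)$-convex.

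\begin{lemma}\label{lm-brick}
For every $c$ there is a good chorded graph $M$, whose chords form a perfect matching and whose plain edges form a map with all faces bounded by $\ell$-cycles, such that:
\begin{enumerate}[label=\rm(B\arabic*)]
\item The plain edges form a 3-connected spanning subgraph of minimum degree at least 4.
\item Each chord is assigned two edge-disjoint \df{polar} faces on which its ends are antipodal. No face is assigned to two chords.
\item The two faces at a plain edge $e$ meet only in $e$. If a chord has both ends in their union $D(e)$, then it has both ends on one of them.
\item There are plain edges $e_1,\dots,e_c$ such that no $D(e)$ meets two of the graphs $D(e_i)$. Neither face of $D(e_i)$ is polar, one of them is clean, and the crowns of these $c$ clean faces are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell$-gons $\Phi_i$, $i\in\mathbb Z_{r+4}$, with vertices numbered by $\mathbb Z_\ell$. Glue the side $\{j,j+1\}$ of $\Phi_i$ to the same side of $\Phi_{i+1}$ whenever $i\equiv j\pmod2$. Every vertex lies once on every $\Phi_i$. Take a wide cover, and say that the faces over $\Phi_i$ have \df{type} $i$. In each face of type $i\in\{1,\dots,r\}$, draw a chord between the vertices numbered $i$ and $i+r$. The chords form a perfect matching. Call the result $M_0$. Two faces share at most a vertex or an edge, so the embedding is polyhedral and the plain edges form a 3-connected graph~\cite{MT}.

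By Lemma~\ref{lm-wide}(c), a plain path of length at most $r+2$ between the ends of a chord is half of the face containing that chord. This handles cycles with one chord. A cycle of length at most $\ell+2$ with two chords has just two other edges. Replacing one chord by half of its face, we would find that the faces of the two chords share at least $r-2$ edges. Thus $M_0$ is good. Lemma~\ref{lm-wide}(c) also shows that a chord with both ends in $D(e)$ is drawn in a face of $D(e)$. So $M_0$ satisfies (B3).

We claim that every face $\Phi$ of type $r+2$ is clean in $M_0$. No chord has both ends on $\Phi$, by Lemma~\ref{lm-wide}(a). Let $Y$ be its crown, and let $Q$ be a $Y$-path of length at most $\ell+2$ whose ends are not joined by a chord. Add the chords at the $j\le2$ ends of $Q$ that are not on $\Phi$. The resulting $\Phi$-path $Q'$ and an arc of $\Phi$ bound a disk not containing $\Phi$. Ignoring the chords inside it, this disk consists of $t$ faces and half-faces, each of length $\ell$. Each shares at most one edge with $\Phi$, so~(\ref{eq-disk}) gives
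\[
\ell+2+jr\ \ge\ |Q'|\ \ge\ t(\ell-7).
\]
The disk contains a half-face for each added chord. It also contains a face sharing an edge with $\Phi$, which has type $r+1$ or $r+3$ and thus no chord. Hence $t\ge j+1$, which forces $j=0$ and $t=1$. The arc of $\Phi$ is then a single edge, and the claim follows.

Let $\Gamma$ be a large finite connected graph of girth greater than $2\ell$, edge-colored by the chords of $M_0$ so that every color occurs exactly once at every vertex. Cayley graphs of suitable finite quotients of a free product of groups of order 2 have this property. Every edge of $\Gamma$ is on a two-colored cycle. Take a copy of $M_0$ for each vertex of $\Gamma$. For each edge of color $y$, identify the chords $y$ of the two copies. Replace the two faces $P_1\cup P_2$ and $P_3\cup P_4$ containing these chords, where the $P_i$ join the ends of $y$, by the polar faces $P_1\cup P_3$ and $P_2\cup P_4$. All links are then cycles. This defines $M$ and gives (B2).

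Any $\ell+3$ copies induce a forest in $\Gamma$. Hence $M$ is good by Lemma~\ref{lm-glue}(b), and every copy is $(\ell+2)$-convex in $M$. Clean faces stay clean by Lemma~\ref{lm-glue}(a). Deleting two vertices leaves every copy connected and destroys at most one edge of $\Gamma$, which gives (B1). The projection $M\to M_0$ maps the two faces at $e$ isomorphically onto the two faces at the image of $e$, which gives (B3). For (B4), take edges between faces of types $r+2$ and $r+3$ in copies at mutual distance at least 5 in $\Gamma$.
\end{proof}

Orient the chords of $M$, so that every vertex is a \df{head} or a \df{tail}. Chords are always identified so as to respect their orientations. A \df{template} is obtained from finitely many disjoint copies of $M$, its \df{slots}, by identifying disjoint pairs of chords from different slots. These pairs are its \df{contacts}. A template is \df{valid} if it is good and every slot is $(r+1)$-convex in it. By Lemma~\ref{lm-glue}, a template with two slots and one contact is valid.

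To \df{place} a trade $S\in\{S_1,S_2\}$, take a slot $M_X$ for every site $X$ and identify $X$ with a subgraph of $M_X$. A positive edge is identified with a plain edge, the two faces at a negative edge with some $D(e)$, and a helper with a clean face. We require that each contact vertex be a head in both of its slots or a tail in both. The two chords at each contact vertex are then identified.

\begin{lemma}\label{lm-template}
Placing $S$ gives a valid template that contains $S$ as a subgraph.
\end{lemma}

\begin{proof}
No chord of $M_X$ joins two contact vertices of $X$. For a helper this is part of being clean. For the other sites it follows from (T3), (B3), and the goodness of $M$. So we obtain a template $T$. Every contact involves a helper, whose chords lead off its face, so $S$ is a subgraph of $T$.

Suppose that $S$ has a negative edge, and let $D$ be its site. We first show that $S\cup M_D$ is good. A cycle $C$ of length at most $\ell+2$ that lies in neither $S$ nor $M_D$ contains a $D$-path $Q$ of $S$. By Lemma~\ref{lm-wide}(c), $|Q|\ge\ell-60$ and $Q$ lies on a face $\Psi$ of $S$. The rest of $\Psi$ and the rest of $C$ have lengths at most 60 and 62. They contain no $D$-path of $S$, so both lie in $M_D$. They have the same ends and $122<\ell$, so they coincide. Thus $|C|=\ell$.

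Now attach the slots of positive edges along these edges, add the missing chords of the crowns of helpers as pendant edges, and attach the slots of helpers along their crowns. By Lemma~\ref{lm-glue}(b), $T$ is good. The same applies, starting from $S$, if there is no negative edge.

Let $Q$ be an $M_X$-path of length at most $r+1$. Its ends lie on contact chords. Suppose that these chords are different, and belong to contact vertices $z_1\ne z_2$ of $X$. Cut $Q$ into subpaths, each lying in one slot and having its ends on contact chords. Replace each subpath by a walk in the site of its slot that joins the corresponding contact vertices. For a positive edge this does not increase the length. The same is true for a helper, by convexity of its crown. We obtain a $z_1$--$z_2$ path in $S$ with no edge in $X$ and at most $r+1$ edges outside the negative site. Its union with a $z_1$--$z_2$ path in $X$ contains a cycle that contradicts Lemma~\ref{lm-contact}(a), since $r+2<\ell-60$. So the ends of $Q$ are joined by a chord of $M_X$.
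\end{proof}

\section{Systems of templates}

Fix an integer $L>2\ell$ that exceeds the number of sites of $S_1$ and of $S_2$. From now on, a template is either a placed trade or has two slots and one contact.

A \df{system} $\Sigma$ consists of a set of copies of $M$, called \df{bricks}, and a set of \df{instances}. An instance is a template whose slots are filled by distinct bricks. We associate three graphs with $\Sigma$.
\begin{itemize}
\item $G(\Sigma)$ is obtained from the disjoint union of the bricks by making the identifications prescribed by all instances. Its chords form a perfect matching, and no plain edges are identified.
\item $A(\Sigma)$ is the bipartite graph joining each instance to its bricks.
\item $I(\Sigma)$ is the bipartite multigraph between the bricks and the chords of $G(\Sigma)$. It has one edge for each \df{flag}, that is, for each pair of a brick and one of its own chords.
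\end{itemize}
The universal covers of the components of $A(\Sigma)$ define a system $\widetilde\Sigma$, and there are natural projections from its three graphs to those of $\Sigma$. We call $\Sigma$ \df{tree-like} if every brick and every instance maps injectively into $G(\Sigma)$, and every closed walk of length at most $2L$ in $I(\Sigma)$ is the projection of a closed walk in $I(\widetilde\Sigma)$. By applying a deck transformation, the lifted walk can be started at any lift of its initial brick.

\begin{lemma}\label{lm-forest}
If $A(\Sigma)$ is a forest, then $\Sigma$ is tree-like and every brick is $(r+1)$-convex in $G(\Sigma)$. For every tree-like system $\Sigma$, the graph $G(\Sigma)$ is good.
\end{lemma}

\begin{proof}
A finite tree is built by attaching one template at a time along a single brick. Lemma~\ref{lm-glue} gives goodness and convexity by induction. Infinite forests follow, since paths and cycles are finite.

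In general, a cycle $C$ of $G(\Sigma)$ with at most $L$ edges determines a closed walk in $I(\Sigma)$ through the bricks of its edges and the chords at its vertices. Heads are identified only with heads, so a closed lift of this walk gives a closed walk in $G(\widetilde\Sigma)$ that projects bijectively onto $C$. This is a cycle of length $|C|$ in a good graph.
\end{proof}

We need finite tree-like systems in which every brick fills every slot. They come from the following theorem. See~\cite{BH} for the standard facts on curvature used with it.

\begin{theorem}[Agol~\cite{Agol}, with Haglund and Wise~\cite{HW}]\label{th-agol}
A word-hyperbolic group that acts properly and cocompactly on a {\rm CAT(0)} cube complex is residually finite.
\end{theorem}

\begin{lemma}\label{lm-finite}
For every finite set of placed trades there is a constant $\Delta$ such that, for every $\rho$, there is a finite nonempty tree-like system $\Sigma$ with the following properties.
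\begin{enumerate}[label=\rm(\roman*)]
\item Every brick fills every slot of every given template in exactly one instance.
\item $I(\Sigma)$ has maximum degree at most $\Delta$.
\item Let $a,b$ be distinct slots of a template with no contact between them. Consider the permutation that sends the brick in slot $a$ of an instance to the brick in slot $b$. All its cycles have length at least $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite group $\Omega$ with an element $g_a$ for every slot $a$, such that no nonempty reduced word of length at most $8L$ in these elements is trivial. Take a brick for each element of $\Omega$. For each template and each $\omega\in\Omega$, take an instance whose slot $a$ is filled by $\omega g_a$. This system $\Sigma'$ satisfies (i), and $A(\Sigma')$ has girth greater than $8L$. Passing to a component, we may assume that $A(\Sigma')$ is connected. Let $\Delta$ be the maximum degree of $I(\Sigma')$.

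Define a square complex $X(\Sigma')$ with 1-skeleton $A(\Sigma')\cup I(\Sigma')$. For each contact of each instance, attach a square whose corners are, in order, the instance, one brick, the common chord, and the other brick. The links in this complex are as follows.
\begin{itemize}
\item At an instance, the link is the contact graph. It has girth at least 4 by Lemma~\ref{lm-contact}.
\item At a brick, the link is a simple bipartite graph between slots and flags.
\item At a chord, the link is a connected graph whose vertices are flags and whose edges are contacts. Consecutive edges come from different instances. So a cycle of length $t$ gives a nonbacktracking closed walk of length $2t$ in $A(\Sigma')$, and the girth exceeds $4L$.
\end{itemize}
By the link condition, the universal cover of $X(\Sigma')$ is a CAT(0) square complex. The link condition still holds if each square is replaced by the hyperbolic quadrilateral that has angle $2\pi/5$ at the chord, has three right angles, and is symmetric about the diagonal through the chord. Hence $\pi_1(X(\Sigma'))$ is word-hyperbolic. By Theorem~\ref{th-agol}, there is a finite cover in which all closed walks of length at most $2\max\{L,\rho\}$ are contractible. Covers preserve links, so this cover is $X(\Sigma)$ for a system $\Sigma$ satisfying (i) and (ii).

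A cycle of the permutation in (iii) gives a closed walk in $A(\Sigma)$ whose consecutive edges are at distance at least 2 in the links. This is a closed local geodesic, so it is not contractible. This proves (iii).

In a CAT(0) square complex there are no parallel edges, and every 4-cycle bounds a square. Hence the same holds in $X(\Sigma)$. So two flags of the bricks of one instance give the same chord of $G(\Sigma)$ only if they form a contact of that instance. This proves injectivity.

Finally, let $W$ be a closed walk of length at most $2L$ in $I(\Sigma)$, and take a reduced disk diagram for $W$ in $X(\Sigma)$. Each interior vertex has degree at least the girth of the link of its image, and so at least 4. Each of the at most $2L$ boundary vertices has curvature at most $\pi$. The Gauss--Bonnet formula thus gives
\[
\sum_{z\text{ interior}}(\deg z-4)\le 4L-4.
\]
So no interior vertex maps to a chord. Deleting the vertices that map to chords therefore cuts the diagram into simply connected pieces, which are attached at these vertices in the pattern of a tree. The projection $X(\widetilde\Sigma)\to X(\Sigma)$ is a covering away from the chords, and it maps the link of each chord onto the link of its image. We can thus lift the diagram one piece at a time. Its boundary is a closed lift of $W$.
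\end{proof}

The last lemma of this section allows us to add a sparse set of further instances.

\begin{lemma}\label{lm-graft}
Let $\Sigma_0$ be tree-like, and let $\Pi$ be a system with new instances such that $A(\Pi)$ is a forest. Suppose that the bricks common to $\Pi$ and $\Sigma_0$, called \df{anchors}, have mutual distance greater than $4L$ in $I(\Sigma_0)$. Then $\Sigma=\Sigma_0\cup\Pi$ is tree-like. Moreover, bricks in different components of $A(\Pi)$ have distance greater than $2L$ in $I(\Sigma)$.
\end{lemma}

\begin{proof}
Adding the other bricks of $\Pi$ to $\Sigma_0$ as isolated bricks, we may assume that all bricks of $\Pi$ are anchors. The anchors are disjoint in $G(\Sigma_0)$, and no brick or instance of $\Sigma_0$ meets two of them. This gives injectivity.

The graph $I(\Sigma)$ arises from $I(\Sigma_0)$ by identifying chords of different anchors. A walk in $I(\Sigma)$ therefore consists of segments in $I(\Sigma_0)$ separated by jumps. Each jump is between chords of two anchors in the same component of $A(\Pi)$. If the walk has length at most $2L$, each segment between two jumps begins and ends at chords of the same anchor. The same applies to an initial or final segment at an anchor, which proves the last assertion.

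A closed walk of length at most $2L$ without jumps lifts because $\Sigma_0$ is tree-like. If it has jumps, then it has at least two segments, each of length at most $2L-2$. Fix a lift of the relevant tree of $A(\Pi)$. Close each segment through its anchor, and lift this closed walk at the chosen lift of the anchor. The lifted segments fit together into a closed walk.
\end{proof}

\section{Obstructions for two surfaces}\label{sc-main}

We first choose the templates. A \df{store} is a set of clean faces of $M$ in which each of the $2^\ell$ patterns of heads and tails occurs $L$ times. A \df{kit} consists of two plain edges $s,s'$ and three stores. A \df{district} consists of $h$ kits and one further store. By (B4), we can choose $M$ and the orientation of its chords so that $M$ has four districts, each edge or face of which is taken from its own $D(e_i)$. The edges are among the $e_i$. Every $D(e)$ meets the graphs $D(e_i)$ of at most one district.

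Once the images of the sites other than helpers are prescribed, a trade can be placed with its helpers on distinct faces of any given store. Indeed, by (T2) each contact vertex is prescribed to be a head or a tail at most once. For every kit and every plain edge $e$ of $M$, we place $S_1$ as in Table~\ref{tb-templates}. For every district, we place $S_2$ with its $h$ positive edges on the edges $s'$ of the $h$ kits and its helpers in the further store. This template is called $\Fill$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Template & Positive edge & Negative edge & Helpers\\
\hline
$\In(e)$ & $e$ & $s$ & first store\\
$\Step$ & $s$ & $s$ & second store\\
$\Out(e)$ & $s$ & $e$ & third store\\
\hline
\end{tabular}
\caption{The templates of a kit.}
\label{tb-templates}
\end{table}

Apply Lemma~\ref{lm-finite} to the templates $\In(e)$, $\Step$, and $\Out(e)$ of all kits, with $\rho$ to be specified. Let $\Sigma_0$ consist of $2j$ disjoint copies of the resulting system. For each kit, passing from the positive to the negative slot of an instance of $\Step$ permutes the bricks. The cycles of this permutation are the \df{tracks} of the kit. By (T2) and Lemma~\ref{lm-finite}(iii), each has at least $\rho$ bricks.

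Let $p\in\{0,h\}$ and $w\ge0$. Take new bricks $B_0,\dots,B_p$, and let $f_i$ be the copy in $B_i$ of a fixed plain edge $f$ of $M$. We call these edges \df{loose}. Define a system $\Pi$ with the following instances.
\begin{enumerate}[label=(\arabic*)]
\item For every $i$ and every track, an instance of the template $\In(f)$ of its kit. The positive edge is $f_i$, and the negative edge is in a brick of the track.
\item For every district, an instance of $\Fill$. Its positive edge that belongs to a given kit is the \df{outlet} of that kit.
\item For every track, an instance of the template $\Out(s')$ of its kit. The positive edge is in a brick of the track, and the negative edge is the outlet of the kit.
\item $w$ instances of a template with two slots and one contact.
\end{enumerate}
Apart from the bricks $B_i$ and the bricks of the outlets, no brick is used twice. Thus $A(\Pi)$ is a forest. All bricks other than the $B_i$ are to be anchors in $\Sigma_0$.

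To choose the anchors, assign those of (2) and (4) to pairwise different tracks. This is possible when $j$ is large in terms of $w$. Assign every other anchor to the track for which its instance was made. A track receives at most $(h+2)L+1$ anchors. For each anchor, form a class of candidates, one for each brick of its track. Join candidates in different classes if their bricks have distance at most $4L$ in $I(\Sigma_0)$. Every brick is on $4h$ tracks, so by Lemma~\ref{lm-finite}(ii) the degrees in this graph have a bound $\Delta'$ independent of $\rho$, $j$, and $w$. Haxell~\cite{Haxell} proved that a graph of maximum degree at most $\Delta'$, partitioned into classes of size at least $2\Delta'$, has an independent set meeting every class. So with $\rho=2\Delta'$ the anchors can be chosen as Lemma~\ref{lm-graft} requires.

Let $\Sigma=\Sigma_0\cup\Pi$. Let $G$ be the subgraph of $G(\Sigma)$ formed by the plain edges of the bricks of $\Sigma_0$ and the loose edges. By Lemmas~\ref{lm-forest} and~\ref{lm-graft}, $G$ is good. Let $\F_0$ be the family of all faces of all bricks of $\Sigma_0$, and put
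\[
n=|V(G)|,\qquad m=|E(G)|,\qquad F=|\F_0|+p/r,\qquad k=1-n+m-F .
\]
Then $m=rF+1$, and Lemma~\ref{lm-count} gives
\begin{equation}\label{eq-lower}
\eg(G)\ge k+2 .
\end{equation}

\begin{lemma}\label{lm-3con}
The graph $G$ is 3-connected.
\end{lemma}

\begin{proof}
Delete at most two vertices. Every vertex of $G$ is in a brick of $\Sigma_0$, and these bricks stay connected by (B1). In each instance, at most one contact loses both of its ends. By Lemma~\ref{lm-contact}(b), the bricks of each component of $A(\Sigma_0)$ remain in one component of the graph. So do the anchors of each instance of type (1). Every component of $A(\Sigma_0)$ contains a track, and hence an anchor of an instance at $B_0$. In each of these instances, the anchors contain all four ends of the two chords at $f_0$, and one of these four vertices survives.
\end{proof}

\begin{lemma}\label{lm-embed}
For every edge $e$ of $G$, both $G-e$ and $G/e$ embed in $\NN_k$.
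\end{lemma}

\begin{proof}
The family $\F_0$ misses the loose edges and covers all other edges twice. To \df{apply} an instance of a trade is to replace its old faces by its new faces. This adds 2 to the multiplicity of each positive edge and subtracts 2 from that of a negative edge.

A \df{route} in a kit consists of an instance of $\In$, consecutive instances of $\Step$ going less than once around a track, and an instance of $\Out$, such that the negative edge of each is the positive edge of the next. Applying a route adds 2 to the multiplicity of its first positive edge and subtracts 2 from that of its last negative edge. In every kit there are routes of the following two kinds.
\begin{itemize}
\item From $f_0$ to any edge that is not loose. By Lemma~\ref{lm-finite}(i), this edge is negative in an instance of $\Out$, whose positive edge is on some track. Enter that track by an instance of type (1).
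\item From any edge of $G$ to the outlet. This edge is positive in an instance of $\In$, which leads to some track. Leave that track by its instance of type (3).
\end{itemize}
Given a district and a list of $h$ edges, with repetitions allowed, we \df{fill} the list as follows. We apply a route from each entry to an outlet, using each kit once, and then apply the instance of $\Fill$. This adds 2 to the multiplicity of each entry, changes no other multiplicity, and adds $\nu$ cycles.

Choose three districts. If $e$ is not loose, choose them so that their graphs $D(e_i)$ avoid $D(e)$ in $M$. If $e$ is not loose, apply a route from $f_0$ to $e$ in the first district. In all cases, exactly $p$ edges other than $e$ are now uncovered. If $p=h$, fill them in the second district. We obtain a double cover of $G-e$ by $F$ cycles. To treat $G/e$, we go on to fill the list $(e,\dots,e)$ in the third district. By the girth, an $\ell$-cycle through both ends of $e$ contains $e$. So contracting $e$ gives a double cover of $G/e$ by $F+\nu$ cycles.

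Each kit is used at most once, and a brick fills each slot of $\Step$ only once. Together with the choice of the districts, this shows that
\begin{equation}\label{eq-disjoint}
\text{in every brick, the sites whose faces are removed are pairwise disjoint.}
\end{equation}
In particular, every old face is present when it is to be removed.

For each chord, let its surviving polar faces in all bricks of $\Sigma_0$ form a bundle, with the ends of the chord as poles. Consider the family before contraction. We claim that at every vertex $z$, each edge $b\ne e$ is joined to a corner of the bundle with pole $z$ by a sequence of corners that avoid $e$.

Suppose first that $b$ is neither loose nor negative in an applied instance. By~(\ref{eq-disjoint}) and (B3), the rotation at $z$ in the brick of $b$ has lost at most one corner, or else the two corners at a negative edge. The remaining corners connect all other edges of this brick at $z$. One of these corners belongs to the bundle, since a site cannot contain two edge-disjoint faces. Suppose now that $b$ is loose or negative. Then $b$ is positive in an applied instance. By (T2) and (T3), a new corner at $z$ joins $b$ to an edge of a helper. By~(\ref{eq-disjoint}), the first case applies to that edge. This proves the claim.

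The claim verifies the hypothesis of Lemma~\ref{lm-switch} for $G-e$. It does so for $G/e$ as well, because a cycle through $e$ gives a corner joining the edges at the two ends of $e$. Thus $\eg(G/e)\le k+1-\nu<k$, and $G/e$ embeds in $\NN_k$. Also, $G-e$ has an embedding with $F$ faces, whose Euler genus is $k$.

Suppose that this embedding is orientable. The edge $e$ lies on an $\ell$-cycle of $G$. Choose a bundle with at least two cycles whose poles $x,x'$ avoid that cycle. By Lemma~\ref{lm-3con}, $G-e-\{x,x'\}$ is connected. Draw a simple closed curve through two faces arising from this bundle that meets the graph only in $x$ and $x'$. There are other vertices on both of its sides, so it is nonseparating. Cut along the curve and reglue by a reflection fixing $x$ and $x'$. This embeds $G-e$ in $\NN_k$.
\end{proof}

We can now prove the main result. Recall that $\ell=4q$ for an arbitrary odd $q\ge51$.

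\begin{theorem}\label{th-main}
For every sufficiently large $k$, there is a 3-connected graph $G$ of girth $\ell$ with $\eg(G)=\ng(G)=k+2$, all of whose proper minors embed in $\NN_k$. In particular,
\[
G\in\Forb(\NN_k)\cap\Forb(\NN_{k+1})\cap\E_k\cap\E_{k+1}.
\]
\end{theorem}

\begin{proof}
By~(\ref{eq-lower}) and Lemmas~\ref{lm-3con} and~\ref{lm-embed}, it suffices to show that the construction attains all large values of $k=2-n+(r-1)F$. Fix $p$. The numbers of vertices, faces, and tracks of $\Sigma_0$ are fixed multiples of $2j$. Each brick $B_i$ contributes four vertices before the identifications, and each contact of $\Pi$ removes two vertices. As $r$ is even,
\[
k=\alpha j+\beta+2w,
\]
where $\alpha$ and $\beta$ do not depend on $j$ and $w$, $\alpha$ is even, and $\beta\equiv p/r\pmod2$. Since $G$ has minimum degree at least 4, we have $k\ge m/2-m/r$, so $\alpha>0$. For large $j$, all values $0\le w<\alpha/2$ are available. Thus we obtain all large $k\equiv p/r\pmod 2$. Finally, $p/r$ is either 0 or the odd number $\nu$.
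\end{proof}

\section{Hoppers as parts of 2-sums}\label{sc-hoppers}

Let $G$ and $k$ be as in Sect.~\ref{sc-main}. Write $f_0=uv$ and $H=G-f_0$, and let $uu^*$ and $vv^*$ be the chords of $G(\Sigma)$ at $u$ and $v$.

\begin{lemma}\label{lm-far}
Every $u^*$--$v^*$ path in $H$ has length at least $\ell+2$.
\end{lemma}

\begin{proof}
A shorter path gives a closed walk through $B_0$ of length at most $2L$ in $I(\Sigma)$. Lifting it, we obtain a plain path $Q$ of the same length in $G(\widetilde\Sigma)$. We keep the names $B_0,u,u^*,v,v^*$ for their lifts. The path $Q$ joins $u^*$ to $v^*$, uses no edge of $B_0$, and meets $B_0$ only within these four vertices.

If $Q$ contains $u$ or $v$, then it consists of at least two $B_0$-paths. By Lemma~\ref{lm-forest}, each has length at least $r$, and one whose ends are not joined by a chord has length at least $r+2$. Thus $|Q|\ge\ell+2$.

Otherwise, $Q$ lies in the part of the system attached to $B_0$ through a single instance $J$. Let $B$ be the brick of $J$ in contact with $B_0$ along $uu^*$, and let $Y$ be the crown of its helper. Let $G_B$ be the union of the bricks in the component of $A(\widetilde\Sigma)-J$ containing $B$. The path $Q$ starts in $G_B$ and can leave it only through $Y$. So $Q$ begins with a $Y$-path in $G_B$ from $u^*$ to a vertex other than $u$. By Lemmas~\ref{lm-glue}(a) and~\ref{lm-forest}, $Y$ is $(r+1)$-convex in $G_B$, so this subpath has length at least $r+2$. Likewise, $Q$ ends with a subpath of length at least $r+2$ that belongs to another component of $A(\widetilde\Sigma)-J$. Again $|Q|\ge\ell+2$, a contradiction.
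\end{proof}

\begin{theorem}\label{th-hoppers}
With terminals $u^*,v^*$, the graph $G$ belongs to $\H_{k+1}(\eg)\cap\Hw_{k+1}(\eg)$ and has $\theta(G)=0$. With terminals $u,v$, the graph $H$ belongs to $\H_{k+1}(\egp)\cap\Hw_{k+1}(\egp)$ and has $\theta(H)=2$. Hence all four classes are nonempty for every sufficiently large index.
\end{theorem}

\begin{proof}
By Theorem~\ref{th-main}, $G$ is a $\eg$-hopper. In the embedding of $H$ given by Lemma~\ref{lm-switch}, one face contains $u,u^*$ and another contains $v,v^*$. A handle between them carries both $uv$ and $u^*v^*$. Thus $\egp(G)=k+2$. By Lemma~\ref{lm-far}, the graph $H+u^*v^*$ is good, and it has $rF+1$ edges. Lemma~\ref{lm-count} gives $\egp(G-f_0)=k+2$. So $G\notin\Cc(\egp)$, and $G$ is a weak $\eg$-hopper.

Since $H+uv=G$, the graph $H$ is a $\egp$-hopper with $\egp(H)=k+2$ and $\eg(H)=k$. For any edge $e$ of $H$, the connected graph $H-e$ has $rF-1$ edges and girth at least $\ell$. Its embeddings have at most $F-1$ faces, so $\eg(H-e)=k$. Thus $H\notin\Cc(\eg)$, and $H$ is a weak $\egp$-hopper.
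\end{proof}

To use $H$ in a critical 2-sum, we need a partner in $\Cc(\eg)$ with $\theta=1$.

\begin{lemma}\label{lm-theta}
The graph $G$ has two nonadjacent vertices for which, as terminals, $\theta(G)=1$.
\end{lemma}

\begin{proof}
A minimum genus embedding of $G$ has $F-1$ faces of total length $\ell F+2$, so no face is longer than $2\ell+2$. Instances of $\Fill$ from different districts are in different components of $A(\Pi)$. By Lemma~\ref{lm-graft}, $G$ therefore has vertices $x,z$ at distance greater than $\ell+1$. They are cofacial in no minimum genus embedding. On a path from $x$ to $z$, let $y$ be the first vertex that is cofacial with $x$ in no such embedding. Then $x$ and $y$ are nonadjacent and $\eg(G+xy)>\eg(G)$. The predecessor of $y$ and Observation~\ref{obs-flip}(a) show that $\eg(G+xy)\le\eg(G)+1$.
\end{proof}

Our final theorem shows that neither class of weak hoppers can be omitted from Table~\ref{tb-parts}, even when the whole sum is required to be critical.

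\begin{theorem}
For every sufficiently large $g$, the class $\E_g$ contains graphs of connectivity 2 of each of the following kinds:
\begin{enumerate}[label=\rm(\roman*)]
\item an $xy$-sum with $\theta(G_1)+\theta(G_2)=1$ and $G_1\in\Hw(\eg)$;
\item an $xy$-sum with $\theta(G_1)+\theta(G_2)=3$ and $G_1\in\Hw(\egp)$;
\item a graph of Euler genus $g+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a second graph $G'$ from the construction, of Euler genus $k'+2$, with terminals as in Lemma~\ref{lm-theta}. Then $G'\in\Cc(\eg)$ and $\theta(G')=1$.

For (i), let $G_1=G$ with terminals $u^*,v^*$. Let $G_2=K_5-xy$, which belongs to $\Cc(\egp)$ and has $\theta=1$. For (ii), let $G_1=H$ and $G_2=G'$. By Theorems~\ref{th-MS} and~\ref{th-hoppers}, both parts are tight in both sums. By Theorem~\ref{th-richter}, the sums belong to $\E_{k+2}$ and $\E_{k+k'+3}$, respectively.

For (iii), take the sum of $G$ and $G'$, both with terminals as in Lemma~\ref{lm-theta}. By Theorem~\ref{th-richter}, its Euler genus is $k+k'+6$, and every minor-operation lowers it to at most $k+k'+4$. In all three cases the parts are 2-connected, so the sums have connectivity 2. Since $k$ takes all large values, the proof is complete.
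\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves, and J.~Manning), Doc. Math. 18 (2013), 1045--1087.

\bibitem{Arch81} D.~Archdeacon, A Kuratowski theorem for the projective plane, J. Graph Theory 5 (1981), 243--246.

\bibitem{Arch95} D.~Archdeacon, Problems in topological graph theory, online list, 1995, Problem 1, as cited in~\cite{MS}.

\bibitem{BB} B.~Baumslag, Residually free groups, Proc. London Math. Soc. (3) 17 (1967), 402--418.

\bibitem{GB} G.~Baumslag, On generalised free products, Math. Z. 78 (1962), 423--438.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, Metric Spaces of Non-Positive Curvature, Springer, 1999.

\bibitem{GHW} H.~H. Glover, J.~P. Huneke, and C.~S. Wang, 103 graphs that are irreducible for the projective plane, J. Combin. Theory Ser. B 27 (1979), 332--370.

\bibitem{HW} F.~Haglund and D.~T. Wise, Special cube complexes, Geom. Funct. Anal. 17 (2008), 1551--1620.

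\bibitem{Haxell} P.~E. Haxell, A note on vertex list colouring, Combin. Probab. Comput. 10 (2001), 345--347.

\bibitem{HK} S.~Houdaigoui and K.~Kawarabayashi, An almost quadratic bound for the minimal excluded minors for a surface, arXiv:2604.02796, 2026.

\bibitem{Kotzig} A.~Kotzig, Eulerian lines in finite 4-valent graphs and their transformations, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 219--230.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, Combinatorial Group Theory, Springer, 1977.

\bibitem{MS} B.~Mohar and P.~\v{S}koda, Cascades and obstructions of low connectivity for embedding graphs into the Klein bottle, arXiv:1406.1341, 2014.

\bibitem{MS24} B.~Mohar and P.~\v{S}koda, Excluded minors for the Klein bottle I. Low connectivity case, and II. Cascades, J. Combin. Theory Ser. B (2024); arXiv:2002.00258 and arXiv:2002.00261.

\bibitem{MT} B.~Mohar and C.~Thomassen, Graphs on Surfaces, Johns Hopkins University Press, 2001.

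\bibitem{NS} R.~Nedela and M.~\v{S}koviera, Regular maps on surfaces with large planar width, European J. Combin. 22 (2001), 243--261.

\bibitem{Richter} R.~B. Richter, On the Euler genus of a 2-connected graph, J. Combin. Theory Ser. B 43 (1987), 60--69.

\bibitem{RS} N.~Robertson and P.~D. Seymour, Graph minors. VIII. A Kuratowski theorem for general surfaces, J. Combin. Theory Ser. B 48 (1990), 255--288.

\bibitem{SB} S.~Stahl and L.~W. Beineke, Blocks and the nonorientable genus of graphs, J. Graph Theory 1 (1977), 75--78.

\end{thebibliography}

\end{document}
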